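\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Transport in weighted networks: \\ Exact centrality of the superhighways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superhighways of a weighted network are the links of its minimum
spanning tree that lie in the incipient infinite percolation cluster (IIC).
In simulations their centrality $C$ is distributed as
$C^{-\delta_{\rm IIC}}$, with $\delta_{\rm IIC}\approx1.2$ for both
Erd\H{o}s-R\'enyi (ER) and scale-free (SF) networks. We derive the
distribution exactly. We prove that $\delta_{\rm IIC}=4/3$ for ER networks
and for SF networks with degree exponent $\lambda\ge4$, whereas
$\delta_{\rm IIC}=\lambda/(\lambda-1)$ for $3<\lambda<4$. We also obtain the
amplitudes, and a logarithmic correction at $\lambda=4$. In a single ER
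network of $N$ nodes, the fraction of superhighways with $C>\gamma$ is
asymptotically $(9/N\gamma)^{1/3}/\Gamma(2/3)$ over the whole range
$1/N\ll\gamma\ll1$, whatever the mean degree. These superhighways carry a
nonvanishing share of the traffic, although their overlap with an equal
number of the most central links tends to zero.
\end{abstract}

\maketitle

In communication, transportation and supply networks some links are cheap to
use and others are costly. This is commonly modeled by giving the links of a
random network random weights~\cite{Albert,Barrat}. When the disorder is
strong, the cost of a path is set by its heaviest links, and the optimal
paths between all pairs of nodes lie on one tree, the minimum spanning tree
(MST)~\cite{Cieplak,Dobrin,Braunstein03}.

The sharing of traffic on this tree is measured by the centrality $C$, the
fraction of pairs of nodes whose path uses a given link or node. Its
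distribution on the MST is a power law in simulations~\cite{Goh}. Wu,
Braunstein, Havlin and Stanley~\cite{Wu} discovered that the part of the MST
inside the incipient infinite percolation cluster (IIC), which they named the
{\it superhighways}, obeys a broader power law of its own,
\begin{equation}
 {\cal P}_{\rm IIC}(C)\sim C^{-\delta_{\rm IIC}} .
\end{equation}
They measured $\delta_{\rm IIC}\approx1.2$, against $1.6$--$1.7$ for the whole
tree. The value was the same for Erd\H{o}s-R\'enyi (ER) networks and for
scale-free (SF) networks with degree exponents $\lambda=3.5$ and $4.5$.

A later review~\cite{Review} discusses the centrality on the MST with a
scaling argument that counts the links above a given centrality. Reasoning of
that kind can anticipate exponents~\cite{FN_scaling}, but it assumes the power
law and gives no amplitudes. Rigorous work on the complete graph has
determined the order of the diameter of the MST~\cite{ABBR}, its scaling
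limit~\cite{ABGM}, and its structure around a typical
node~\cite{AB,NT,AS}. The last of these is described by a process of
aggregating branching trees, which we adapt below. It does not by itself
describe the IIC, since a typical node lies outside the IIC. To our knowledge
the centrality distribution of the superhighways has not been derived.

Here we find this distribution for random networks with any degree
distribution of finite variance, and prove that large networks converge to
it. The exponent $\delta_{\rm IIC}$ is larger than $1.2$, and it is not the
same for ER and SF networks. For ER networks we prove the power law, with its
amplitude, on every scale between that of a single leaf and that of the whole
network.

We take a uniformly random simple network with $N$ nodes and prescribed
degrees~\cite{MR}. As $N\to\infty$ the degree frequencies converge to $P(k)$
and the mean square degree converges to $\av{k^2}<\infty$. We assume
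$p_c\equiv\av k/\av{k(k-1)}<1$. By conditioning on the degrees, this covers ER
networks with $\av k>1$, and SF networks with independent degrees drawn from
$P(k)\simeq Ak^{-\lambda}$, $\lambda>3$. Weights are independent and uniform
in $(0,1)$. The MST spans the giant component, which has
$n\simeq P_\infty N$ nodes. Throughout, $\simeq$ means that the ratio tends to
one, $\asymp$ that it is bounded above and below by positive constants, and
``whp'' means with probability tending to one.

To define the IIC we keep the links of weight at most $p_N$, where
$p_N\to p_c$ is deterministic, and take the largest cluster. We require only
that its size $m$ satisfy $m/\ln N\to\infty$ in probability. This holds for ER
networks at $p_N=p_c$, where $m$ is of order $N^{2/3}$~\cite{Aldous97}. It
holds for SF networks because the degree of the largest hub grows as a power
of $N$. The superhighways are the $m-1$ links of the MST inside the IIC.

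Removing a link splits the MST in two. If the smaller part has $S$ nodes, we
call $S$ the {\it load} of the link, and $C=2S(n-S)/[n(n-1)]$. Let $Q(\gamma)$
be the fraction of superhighways with $C>\gamma$. We define $\delta_{\rm IIC}$
by $Q(\gamma)\propto\gamma^{1-\delta_{\rm IIC}}$, up to a slowly varying
factor, which is what a logarithmically binned histogram measures. The same
asymptotics hold for nodes~\cite{FN_nodes}.

To state the results, let
\begin{equation}
 g(x)=\sum_k\frac{kP(k)}{\av k}x^{k-1},\qquad h(v)=1-g(1-v),\qquad
 \omega(v)=\frac{v}{p_c}-h(v).
\end{equation}
The function $\omega$ is increasing and strictly convex, with
$\omega(0)=\omega'(0)=0$, and $\omega''(v)=g''(1-v)$ is nonincreasing.
Integrating the small-$v$ form of $\omega''$ twice gives
\begin{equation}
 \omega(v)\simeq\begin{cases}
  g''(1)\,v^2/2 & [\av{k^3}<\infty],\\
  A\,v^2\ln(1/v)/(2\av k) & [\lambda=4],\\
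  A\,\Gamma(2-\lambda)\,v^{\lambda-2}/\av k & [3<\lambda<4].
 \end{cases}
 \label{omega}
\end{equation}
We put $\alpha=2$ in the first two cases and $\alpha=\lambda-2$ in the third.
We define $\sigma(\zeta)$ by $\sigma\,\omega(\sigma)=\zeta$. Our results are as
follows.

(I) For every $s$, the fraction of superhighways with load $s$ converges in
probability to ${\rm Prob}(S_\infty=s)$. Here $S_\infty$ is a finite random
variable whose generating function $F(z)$ is given by Eqs.~(\ref{ode})
and~(\ref{bc}) below.

(II) In each case of Eq.~(\ref{omega}), as $s\to\infty$,
\begin{equation}
 {\rm Prob}(S_\infty>s)\simeq
 \frac{c_\alpha}{p_c\,\Gamma\!\left(\frac{\alpha}{\alpha+1}\right)}\;
 \sigma\!\left(\frac{P_\infty}{\av k\,s}\right),
 \label{tail}
\end{equation}
where $c_2=(9/4)^{1/3}$ and $c_\alpha$ is given in general by
Eq.~(\ref{calpha}). Substituting $s=\gamma P_\infty N/2$ gives $Q(\gamma)$ in
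the limit $N\to\infty$ followed by $N\gamma\to\infty$. Hence
\begin{equation}
 \delta_{\rm IIC}=\begin{cases}
  4/3 & [{\rm ER};\ {\rm SF},\ \lambda\ge4],\\
  \lambda/(\lambda-1) & [{\rm SF},\ 3<\lambda<4].
 \end{cases}
\end{equation}

(III) For ER networks~\cite{FN_er} no order of limits is needed. For every
sequence $\gamma=\gamma_N$ with $\gamma\to0$ and $N\gamma\to\infty$,
\begin{equation}
 (N\gamma)^{1/3}\,Q(\gamma)\longrightarrow\frac{9^{1/3}}{\Gamma(2/3)}
 =1.536\ldots\quad\hbox{in probability}.
 \label{ER}
\end{equation}
Table~\ref{table} lists the exponents and amplitudes~\cite{FN_check}.

To find $F$ we build the MST with Kruskal's algorithm. We raise a level $p$
and accept the link of weight $p$ unless it closes a loop. A stub (half of a
link) is {\it free} at level $p$ if its link is heavier than $p$. Consider a
superhighway and the nodes behind it, on the side away from the bulk of the
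IIC. We prove later that for $N\to\infty$ these nodes evolve by the following
rule, whose final number of nodes defines $S_\infty$.

A {\it $p$-cluster} is a branching process in which the number of further
stubs of each node has generating function $g$. Each stub leads to a new node
with probability $p$ and is otherwise free. The $p$-cluster is infinite with
probability $\theta(p)$, the largest root of $\theta=h(p\theta)$. We start
from a $p_c$-cluster. A stub that is free at level $p$ is paired at a level
$w$ uniform in $(p,1)$, and an independent $w$-cluster is then drawn. If that
cluster is infinite, the link would close a loop through the giant cluster and
is rejected. Otherwise the cluster is added, and its own free stubs continue
from level $w$.

Fix $0<z<1$ and put $\zeta=1-z$. Let $H(p)$ be the generating function of the
size of a $p$-cluster together with everything later added to it, where
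infinite sizes contribute zero. Conditioning on the stubs of the first node
gives
\begin{equation}
 H(p)=z\,g\!\left(pH(p)+\int_p^1[\theta(w)+H(w)]\,dw\right),\qquad
 F(z)=H(p_c).
 \label{H}
\end{equation}
Put $y=1-H\ge\theta$ and
\begin{equation}
 x=p\,\theta(p),\qquad v=p\,y(p)+\int_p^1(y-\theta)\,dw .
 \label{xv}
\end{equation}
Then $x\le v\le1$, and Eq.~(\ref{H}) reads $y=\zeta+zh(v)$. Since $h$ is
strictly concave, $p=x/h(x)$ is increasing in $x$. So $x$ can replace $p$ as
the variable, and it runs from $0$ to $x_1=\theta(1)=h(x_1)$.

By Eq.~(\ref{xv}), $v-p[\zeta+zh(v)]=\int_p^1(y-\theta)\,dw$. For $v\ge x$
the $v$-derivative of the left side is $1-pzh'(v)\ge\zeta>0$, because
$ph'(x)\le1$. Hence $v$ is continuous on $[p_c,1]$, and the implicit function
theorem makes it differentiable inside this interval. Differentiation gives
\begin{equation}
 [1-pzh'(v)]\,dv=\theta\,dp=[1-ph'(x)]\,dx .
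 \label{diff}
\end{equation}
Dividing by $p$ and using $1/p=1/p_c-\omega(x)/x$, we obtain
\begin{equation}
 \frac{dv}{dx}=
 \frac{\omega'(x)-\omega(x)/x}{\omega'(v)-\omega(x)/x+\zeta h'(v)} .
 \label{ode}
\end{equation}
In particular $0\le dv/dx\le1$. The boundary value $v_1=v(x_1)\in[x_1,1]$ and
the generating function are fixed by
\begin{equation}
 v_1=\zeta+zh(v_1),\qquad F(z)=1-\zeta-zh(v(0)).
 \label{bc}
\end{equation}

To extract the tail we must follow $v$ from $x_1$ down to the scale
$\sigma=\sigma(\zeta)$ as $\zeta\to0$. We do so with a quantity that is almost
conserved,
\begin{equation}
 J(x)=vh(x)-xh(v)=x\,\omega(v)-v\,\omega(x).
\end{equation}
Equation~(\ref{diff}) gives $dJ/dx=\Delta-\zeta x\,dh(v)/dx$, where
$\Delta=\omega(v)-\omega(x)-\omega'(x)(v-x)\ge0$. Equation~(\ref{bc}) gives
$J(x_1)=\zeta x_1[1-h(v_1)]$. Integrating by parts,
\begin{equation}
 J(x)=\zeta\left[x_1-xh(v(x))-\int_x^{x_1}h(v(x'))\,dx'\right]
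 -\int_x^{x_1}\Delta\,dx' .
 \label{J}
\end{equation}
Thus $J\le\zeta$. By convexity, $J\ge(v-x)[x\omega'(x)-\omega(x)]$. The
bracket is $\asymp\omega(x)$ on $(0,x_1]$, because
$x\omega'/\omega\to\alpha>1$ as $x\to0$. Therefore
\begin{equation}
 v-x=O\big(\zeta/\omega(x)\big).
 \label{close}
\end{equation}
Since $\omega''$ is nonincreasing,
\[
 \Delta\le\tfrac12\omega''(x)(v-x)^2\le\frac{\omega(x)(v-x)^2}{x^2}
 =O\!\left(\frac{\zeta^2}{x^2\omega(x)}\right).
\]
For $X\ge1$ we have $\omega(\sigma X)\ge X\omega(\sigma)$, so
$\int_{\sigma X}^{x_1}\Delta\,dx=O(\zeta/X^2)$. By Eq.~(\ref{close}),
$v(x)\to x$ at each $x>0$. The bracket in Eq.~(\ref{J}), taken at $x=\sigma X$
with $X$ fixed, therefore tends to
\begin{equation}
 \mu\equiv x_1-\int_0^{x_1}h\,dx
 =\frac{1-\sum_kP(k)(1-x_1)^k}{\av k}=\frac{P_\infty}{\av k}.
\end{equation}

Now rescale, $V(X)=v(\sigma X)/\sigma$. These functions have slopes in
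$[0,1]$, and $V(1)$ is bounded by Eq.~(\ref{close}). Every sequence
$\zeta\to0$ thus has a subsequence along which they converge locally
uniformly on $[0,\infty)$. In the cases of Eq.~(\ref{omega}),
$\omega(\sigma X)/\omega(\sigma)\to X^\alpha$ and
$\sigma\omega'(\sigma X)/\omega(\sigma)\to\alpha X^{\alpha-1}$, locally
uniformly in $X>0$. The term $\zeta h'$ in Eq.~(\ref{ode}) is of relative
order $\sigma^2$. Any limit $V\ge X$ therefore satisfies
\begin{equation}
 \frac{dV}{dX}=\frac{(\alpha-1)X^{\alpha-1}}{\alpha V^{\alpha-1}-X^{\alpha-1}},
 \qquad XV^\alpha-VX^\alpha=\mu+O(X^{-2})\quad(X\ge1).
 \label{scaled}
\end{equation}
The difference $V-X$ is nonincreasing and is positive for large $X$, so
$V(0)>0$.

Put $\rho=V/X>1$ and $\Pi(\rho)=\alpha\rho^\alpha-\rho-\alpha+1$. Then
$X\,d\rho/dX=-\Pi(\rho)/(\alpha\rho^{\alpha-1}-1)$, and differentiation shows
that
\[
 X^\alpha\,\Pi(\rho)\exp\left[(\alpha-1)\int_\rho^\infty
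 \frac{d\rho'}{\Pi(\rho')}\right]
\]
is constant. As $X\to0$ it tends to $\alpha V(0)^\alpha$. As $X\to\infty$,
Eq.~(\ref{scaled}) gives $(\alpha-1)(\rho-1)X^{\alpha+1}\to\mu$, while
$\Pi\simeq(\alpha^2-1)(\rho-1)$. Equating the two limits yields
$V(0)=c_\alpha\mu^{1/(\alpha+1)}$, where
\begin{equation}
 c_\alpha^{\,\alpha}=\frac{\alpha+1}{\alpha}\lim_{\rho\downarrow1}\,
 [(\alpha-1)(\rho-1)]^{\frac1{\alpha+1}}
 \exp\left[(\alpha-1)\int_\rho^\infty\frac{d\rho'}{\Pi(\rho')}\right].
 \label{calpha}
\end{equation}
The limit is finite and positive because $(\alpha-1)/\Pi$ has a simple pole at
$1$ with residue $1/(\alpha+1)$. For $\alpha=2$ we have
$\Pi=(2\rho+1)(\rho-1)$ and $c_2=(9/4)^{1/3}$.

The value $V(0)$ does not depend on the subsequence, so Eq.~(\ref{bc}) gives
\begin{equation}
 1-F(z)\simeq c_\alpha\,\sigma(\mu\zeta)/p_c\qquad(\zeta\to0).
 \label{Fasym}
\end{equation}
In particular $S_\infty$ is finite with probability one. The monotone sequence
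${\rm Prob}(S_\infty>s)$ has generating function $(1-F)/\zeta$, and $\sigma$
is regularly varying with index $1/(\alpha+1)$. Karamata's Tauberian
theorem~\cite{Feller} now gives Eq.~(\ref{tail}), which proves (II).

To prove (I) we must show that a finite network follows the growth rule. We
generate the network by pairing the stubs uniformly at random. The result is
simple with probability bounded away from zero~\cite{JansonSimple}, so events
of vanishing probability remain so when we condition on this. We work on the
event $m\ge m_0$, where $m_0/\ln N\to\infty$.

We use the standard description of percolation on these
networks~\cite{JansonPerc,Hofstad}. Whp the IIC has $o(N)$ nodes. At a fixed
level $p>p_c$ there is a unique giant cluster, and the fraction of free stubs
that belong to it tends in probability to $\theta(p)$. The fraction that
belong to a cluster of a given finite shape tends to the probability of that
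shape for a $p$-cluster. Note also that any $o(N)$ nodes carry only $o(N)$
stubs, by the Cauchy-Schwarz inequality.

We first count the small trees that hang from the IIC (the fringe trees of
Ref.~\cite{Aldous91}). Call a link open if its weight is at most $p_N$.
Explore the open cluster of a given node depth first, pairing one stub per
step. During the first $o(N)$ steps, whatever the history, the next step is an
open link to an untouched node of degree $k$ with probability
$p_ckP(k)/\av k+o(1)$. It is a closed link to an untouched node with
probability $1-p_c+o(1)$. If the exploration ends, we prolong the sequence by
independent steps with the limiting probabilities.

Let $\pi(\tau)$ be the probability that a $p_c$-cluster, with its stubs
ordered and its free stubs marked, is the finite tree $\tau$. Entering $\tau$
by an open link and exploring it corresponds to a fixed string of steps, of
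probability $p_c\pi(\tau)+o(1)$. Each occurrence of this string in the
exploration identifies a bridge of the cluster with $\tau$ behind it. Every
bridge belongs to the MST.

Fix $\eta>0$. Sort the starting positions of the string by their residue
modulo its length, and apply the Azuma-Hoeffding inequality to each class.
Except with probability $O(e^{-{\rm const}\times L})$, the first $L$ steps
contain at least $[p_c\pi(\tau)-\eta]L$ occurrences and at most $(p_c+\eta)L$
open links. The sum of these exceptional probabilities over all $N$ starting
nodes and all $m_0-1\le L\le o(N)$ tends to zero. So whp a fraction at least
$\pi(\tau)-o(1)$ of the superhighways have $\tau$ behind them. Since
$\sum_\tau\pi(\tau)=1$, each of these fractions converges to $\pi(\tau)$.

Next, the IIC belongs whp to the giant cluster at any fixed level $p>p_c$. To
see this, take $p'\in(p_c,p)$. By the count just made, the IIC has a diverging
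number of free stubs at level $p_N$, and hence at level $p'$. If it is not
already in the giant cluster at level $p'$, pair these stubs one at a time.
Each has a conditional probability bounded away from zero of reaching that
cluster by a link lighter than $p$.

Finally, choose two superhighways at random. The trees behind them are whp
disjoint, and are asymptotically independent with law $\pi$. Given the past of
Kruskal's algorithm, each of their free stubs is paired at rate $1/(1-p)$ with
a uniformly chosen free stub. The link is rejected if the partner lies in the
cluster of the IIC. Otherwise the partner's whole cluster moves behind the
superhighway. By the facts above, at each fixed $p>p_c$ the total variation
distance between the law of this outcome and that of the growth rule tends to
zero in probability.

Stop when more than $K$ nodes and stubs have been involved, or when the level
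reaches $1-\eta$. Until then the rates are bounded. Integrating the total
variation distance over $p$ and using bounded convergence, we can couple the
network to two independent copies of the growth rule with failure probability
$o(1)$. Since $S_\infty$ is finite, these copies have finitely many events,
all at levels below $1$. Letting $K\to\infty$ and $\eta\to0$, we find that the
two loads converge jointly to independent copies of $S_\infty$. The fraction
of superhighways with load $s$ thus has the stated limiting mean and a
vanishing variance, which proves (I).

Does the power law persist when the load grows with $N$? The last argument
does not say, since it follows only a bounded number of nodes. To prove (III)
we compare the finite ER network with the exact solution directly. We write
the level as a time $t=\av kp$, so that the IIC is taken at $t=1$ and the
network is complete at $T=\av k$~\cite{FN_er}. Fix $q>0$ and a sequence $s$
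with $1\ll s\ll N$, and put
\[
 z=e^{-q/s},\qquad\epsilon=t-1,\qquad\epsilon_1=(sN)^{-1/6}.
\]

Let $B(\beta)$ be the total size of a branching process with Poisson($\beta$)
offspring. By branching process domination, a node lies in a cluster of at
least $j$ nodes at $t=1$ with probability $O(j^{-1/2})$. The expected number
of clusters larger than $\eta N^{2/3}$ is therefore bounded, for each
$\eta>0$. Also, the IIC has size between $\eta N^{2/3}$ and $N^{2/3}/\eta$ with
a limiting probability that tends to one as $\eta\to0$~\cite{Aldous97}. By a
union bound over clusters, it suffices to prove Eq.~(\ref{ER}) for a given set
of $m\asymp N^{2/3}$ nodes, conditioned to be a cluster at $t=1$. This
conditioning leaves the links among the other nodes unbiased.

Root the MST of this cluster at its first node, and let $d$ be the height of
that tree. Let $M(t)$ be the size of the cluster at time $t$, and let $Y_e(t)$
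be the number of its nodes behind the superhighway $e$, as seen from the root.
Given the history of the cluster, each of its nodes gains a link to the
outside at rate $1-M/N$. This link brings in $\xi$ nodes, where $\xi$ is the
size of the cluster of a given node in an ER network with $N-M$ nodes and link
probability $1-e^{-t/N}$.

We first show that, for a constant $K$, whp
\begin{equation}
 |M(t)-N\theta(t)|\le Km\quad\hbox{for all }1+\epsilon_1\le t\le T,
 \label{tube}
\end{equation}
where $\theta=1-e^{-t\theta}$. We use Sellke's construction for
epidemics~\cite{Sellke}. Give the $N-m$ outside nodes independent exponential
thresholds of mean one, and let ${\cal N}(r)$ count those below $r$. By lack
of memory, the process $M(t)$ has the same law as the least $j\ge m$ for which
$m+{\cal N}(r)-j\le0$, where $r=(tj-m)/N$.

Put $D(r)={\cal N}(r)-(N-m)(1-e^{-r})$. Then $e^rD(r)$ is a martingale with
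variance $O(Nr)$ on $[0,T]$. Doob's inequality on $[0,\epsilon_1]$ and on the
intervals $[2^i\epsilon_1,2^{i+1}\epsilon_1]$ shows that
$|D(r)|\le m(\epsilon_1+r)/(2T)$ for all $r\le T$, except with probability
$O(N/m^2\epsilon_1)=o(1)$. We have
\[
 m+{\cal N}(r)-j=N\left(1-e^{-r}-\frac rt\right)
 +\left[\frac{m\epsilon}t-m(1-e^{-r})+D(r)\right].
\]
For $\epsilon\ge\epsilon_1$ the square bracket lies between $-2mr$ and
$2m(\epsilon+r)$. The first term equals $Nr(t\theta-r)$ times a factor
$\asymp1$, and $t\theta\asymp\epsilon$. The sum is thus positive for
$r<t\theta-O(m/N)$ and negative for $r>t\theta+O(m/N)$, which gives
Eq.~(\ref{tube}). In particular $n=M(T)\simeq P_\infty N$.

We now use the exact solution as a test function. Define
$a(t)=q/s+\int_t^T(y-\theta)\,dt'$. For ER networks $h(v)=1-e^{-Tv}$, and
Eq.~(\ref{H}) becomes $1-y=e^{-a-ty}$, that is, $1-y=\E\,e^{-aB(t)}$.
Conditioned to be finite, $B(t)$ has the law of $B(t_*)$ with
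$t_*=t(1-\theta)$. Hence
\begin{equation}
 -\frac{da}{dt}=\Psi\equiv(1-\theta)\,\E\big[1-e^{-aB(t_*)}\big].
\end{equation}
At $t=1$, Eq.~(\ref{Fasym}) gives $y=1-F(z)\simeq(9P_\infty q/2s)^{1/3}$, and
so $a(1)\simeq y^2/2\asymp s^{-2/3}$.

The process $Z_e(t)=1-e^{-a(t)Y_e(t)}$ has drift
\begin{equation}
 Y_e\,e^{-aY_e}(\Psi_N-\Psi),\qquad
 \Psi_N\equiv(1-M/N)\,\E\big[1-e^{-a\xi}\big].
 \label{drift}
\end{equation}
We stop all processes at the first violation of Eq.~(\ref{tube}). We claim
that until then $|\Psi_N-\Psi|\le a(t)\chi(t)$, where $\chi$ is deterministic
and $\int_1^T\chi\,dt\to0$.

For $\epsilon\le\epsilon_1$, both $\Psi$ and $\Psi_N$ are at most
$\bar y=\E[1-e^{-a(1)B(1+\epsilon_1)}]$. The equation
$-\ln(1-\bar y)=a(1)+(1+\epsilon_1)\bar y$ gives
$\bar y\le2\epsilon_1+\sqrt{2a(1)}=O(s^{-1/3})$. Thus $a$ stays
$\asymp s^{-2/3}$ in this interval, and we may take $\chi=O(s^{1/3})$. Its
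integral is $O((s/N)^{1/6})$.

For $\epsilon\ge\epsilon_1$, put $\beta=t(1-M/N)=t_*+O(m/N)$, so that
$1-\beta\asymp1-t_*\asymp\epsilon$. The size $\xi$ is stochastically smaller
than $B(\beta)$, and $\E B(\beta)=1/(1-\beta)$. Janson and Luczak~\cite{JL}
proved that in an ER network with $N'$ nodes and link probability $p'<1/N'$,
uniformly,
\[
 \E\xi=\frac1{1-N'p'}\left[1+O\!\left(\frac1{N'(1-N'p')^3}\right)\right].
\]
Hence $\E B(\beta)-\E\xi=O(1/N\epsilon^4)$. The function $1-e^{-aj}$ is
increasing in $j$ with slope at most $a$. So for two stochastically ordered
variables its expectations differ by at most $a$ times the difference of the
means. Comparing $\xi$ with $B(\beta)$, and $B(\beta)$ with $B(t_*)$, we get
\[
 \frac{|\Psi_N-\Psi|}{a}
 =O\!\left(\frac1{N\epsilon^4}+\frac m{N\epsilon^2}\right)
 =O\!\left(\frac1{N^{1/3}\epsilon^2}\right).
\]
The integral of this bound is again $O((s/N)^{1/6})$, which proves the claim.

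Since $aYe^{-aY}\le1-e^{-aY}$, the drift~(\ref{drift}) is at most $\chi Z_e$
in absolute value. If $e$ and $e'$ have disjoint sets of nodes behind them,
then $Z_e$ and $Z_{e'}$ never jump together, and the drift of $Z_eZ_{e'}$ is at
most $2\chi Z_eZ_{e'}$. By Gronwall's inequality, the means of $Z_e$ and of
$Z_eZ_{e'}$ change only by factors $1+o(1)$, uniformly in $e$ and $e'$. If
instead $e'$ is behind $e$ or equal to it, we use $Z_eZ_{e'}\le Z_{e'}$. Each
$e'$ has at most $d$ such links $e$. Let $W_0$ and $W$ be the initial and final
values of $\sum_eZ_e$. Given the cluster at $t=1$, we obtain
\begin{equation}
 \E W=[1+o(1)]\,W_0,\qquad \E W^2\le[1+o(1)]\,(W_0^2+2dW_0).
 \label{moments}
\end{equation}

It remains to evaluate $W_0$. Let
$b_j={\rm Prob}(B(1)=j)=j^{j-1}e^{-j}/j!$ and
\[
 W_*=m\sum_jb_j\big(1-e^{-a(1)j}\big)=m[1-F(z)]\asymp ms^{-1/3}\gg\sqrt m .
\]
Suppose first that the cluster is a uniform random rooted tree on $m$ labeled
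nodes, for which $\E d^2=O(m)$~\cite{FO}. Put $\phi_j=j^je^{-j}/j!$, and note
that $\phi_j$ decreases while $j\phi_j$ increases. By Cayley's formula, the
expected number of links with $j<m$ nodes behind them is
\[
 m\,b_j\,\phi_{m-j}/\phi_m\ \ge\ m\,b_j .
\]
The expected number of ordered pairs of links with disjoint sets of $j$ and
$j'$ nodes behind them is
\[
 m\,b_jb_{j'}\,(m-j-j')\,\phi_{m-j-j'}/\phi_m\ \le\ m^2b_jb_{j'} .
\]
Treating nested pairs as before, we find $\E W_0\ge W_*-O(\sqrt m)$ and
$\E W_0^2\le W_*^2+2(\E d^2\,\E W_0^2)^{1/2}$. Therefore $W_0/W_*\to1$ in mean
square.

The actual cluster is not a uniform tree. However, when $m=O(N^{2/3})$, the
law of its depth-first spanning tree has a density with bounded second moment
relative to the uniform law, and the number of remaining links is bounded in
probability~\cite{ABG}. So the conclusions $W_0/W_*\to1$ and $d=O(\sqrt m)$
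hold in probability for the depth-first tree. Each remaining link closes a
loop of length $O(\sqrt m)$. Every link outside these loops is a bridge, and
has the same nodes behind it in all spanning trees. Passing to the MST thus
changes $W_0$ and $d$ by $O(\sqrt m)$ in probability, and both conclusions
survive.

Equation~(\ref{moments}) and Chebyshev's inequality now give $W/W_*\to1$ in
probability, and whp the processes are never stopped. The load $S_e$ equals
$Y_e(T)$ unless $Y_e(T)>n/2$. The exceptional links lie on one path from the
root, so there are at most $d\ll W_*$ of them. Hence, for each $q>0$,
\begin{equation}
 \frac{s^{1/3}}m\sum_e\big(1-e^{-qS_e/s}\big)\longrightarrow
 \left(\frac{9P_\infty q}2\right)^{1/3}\quad\hbox{in probability}.
\end{equation}
The left side is $q$ times the Laplace transform of the monotone function
$x\mapsto s^{1/3}m^{-1}\#\{e:S_e>xs\}$. Pass to subsequences along which the
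convergence is almost sure for all rational $q$. The continuity theorem for
Laplace transforms~\cite{Feller} and monotonicity show that this function
converges to $(9P_\infty/2x)^{1/3}/\Gamma(2/3)$ at every $x>0$. With
$s=\gamma P_\infty N/2$, the condition $C>\gamma$ reads $S_e>[1+o(1)]s$. The
factor $P_\infty$ cancels and we obtain Eq.~(\ref{ER}), which proves (III).
The proof applies equally to the second and third largest clusters.

What do these results imply for transport? Wu {\it et al.} defined the usage
$u$ as the fraction of the links of an MST path that are superhighways, and
their data suggest that its average does not vanish for large $N$. For ER
networks this follows from (III). The mean number of superhighways on a path
is the sum of their centralities. So in a given network the average of $u$
over pairs is at least $\gamma(m-1)Q(\gamma)$ divided by the diameter of the
MST.

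For each $\eta>0$ there is a fixed $\gamma>0$ such that
$Q(\gamma)\ge(N\gamma)^{-1/3}$ with probability at least $1-\eta$ for all large
$N$. Otherwise a sequence $\gamma$ tending slowly to zero would violate
Eq.~(\ref{ER}). Our MST is a subtree of the MST of the complete graph, whose
mean diameter is $O(N^{1/3})$~\cite{ABBR}. Since $m$ is of order $N^{2/3}$, the
average usage is bounded away from zero in probability, and
$\liminf_N\av u>0$.

Wu {\it et al.} also compared the superhighways with an equal number of the
most central links of the MST, and reported an overlap of about $30\%$. This
overlap tends to zero for every network covered by (I). Fix $s$, and root the
MST at a centroid, a node with no branch larger than $n/2$. The links with
load above $s$ form a subtree containing the root, say with $j$ nodes. All
other nodes hang from it in branches of at most $s$ nodes. These $j$ nodes
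therefore have total degree at least $(n-j)/s$. By the Cauchy-Schwarz
inequality their total degree is $O(\sqrt{jN})$, so $j$ is of order $N$.

Because $m=o(N)$, the $m-1$ most central links all have load above $s$ whp. By
(I), the overlap is then at most ${\rm Prob}(S_\infty>s)+o(1)$, and $s$ is
arbitrary. In a large network the two improvement strategies of
Ref.~\cite{Wu} therefore act on almost disjoint sets of links.

In summary, we have determined the centrality distribution of the
superhighways, with $\delta_{\rm IIC}=4/3$ for ER networks and for
$\lambda\ge4$, and $\delta_{\rm IIC}=\lambda/(\lambda-1)$ for $3<\lambda<4$.
Finite size is a plausible cause of the lower measured value: at $N=8192$ the
quantities $(N\gamma)^{-1/3}$ and $\gamma^{1/3}$ cannot both be below
$N^{-1/6}\approx0.22$. For SF networks our result takes $N\to\infty$ first, and
the analogue of Eq.~(\ref{ER}) remains open. We have not treated the square
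lattice~\cite{FN_scaling}, the limiting value of $\av u$, or the flows obtained
under the two strategies.

\begin{thebibliography}{99}
\bibitem{FN_scaling} This note is heuristic and is not used in the proofs. It
 is in the spirit of Ref.~\cite{Review}, and we claim no credit for the
 reasoning. Suppose that a pure power law extends to $C\asymp1$, and that the
 number of superhighways there is of the order of the optimal path length
 $N^{\nu_{\rm opt}}$. Then $N^{1-\delta_{\rm IIC}}\asymp N^{\nu_{\rm opt}}/m$,
 which agrees with the exponents proved here. For the square lattice it
 suggests $\delta_{\rm IIC}\approx1+91/96-0.61\approx1.34$.
\bibitem{FN_nodes} Root the MST at a centroid and match each node with its
 link toward the root. This matches all but one of the IIC nodes with the
 superhighways. A node whose link has load $S$ is interior to at least
 $(S-1)(n-S)$ and at most $(S-1)(n-S)+S^2/2$ paths. For $1/N\ll\gamma\ll1$ its
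 centrality thus exceeds $\gamma$ when $S>[1+o(1)]\gamma n/2$, as for a link.
\bibitem{FN_er} In (III) each pair of nodes is linked at an independent
 exponential time of mean $N$, which serves as its weight. (The MST depends
 only on the order of the weights.) The network consists of the links present
 at time $\av k>1$, and the IIC is the largest cluster at time $1$. Here, as in
 (I), the threshold is deterministic, whereas Ref.~\cite{Wu} estimates it in
 each sample from the condition $\av{k^2}/\av k=2$ on the remaining links.
\end{thebibliography}

\begin{table}[!h]
\begin{tabular}{|l|c|c|c|}
\hline
 & $\delta_{\rm IIC}$, Ref.~\cite{Wu} & $\delta_{\rm IIC}$, exact &
 $Q(\gamma)$ \\
\hline
ER & $1.2$ & $4/3$ &
 $\frac{1}{\Gamma(2/3)}\left[\frac{9}{N\gamma}\right]^{1/3}$ \\
\hline
SF, $\lambda>4$ & $1.2$ ($\lambda=4.5$) & $4/3$ &
 $\frac{1}{p_c\Gamma(2/3)}
 \left[\frac{9}{\av{k(k-1)(k-2)}N\gamma}\right]^{1/3}$ \\
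\hline
SF, $\lambda=4$ & -- & $4/3$ &
 $\frac{1}{p_c\Gamma(2/3)}
 \left[\frac{27}{AN\gamma\ln(N\gamma)}\right]^{1/3}$ \\
\hline
SF, $3<\lambda<4$ & $1.2$ ($\lambda=3.5$) & $\lambda/(\lambda-1)$ &
 $\frac{c_{\lambda-2}}{p_c\Gamma\left(\frac{\lambda-2}{\lambda-1}\right)}
 \left[\frac{2}{A\Gamma(2-\lambda)N\gamma}\right]^{1/(\lambda-1)}$ \\
\hline
\end{tabular}
\caption{Measured and exact exponents, and the asymptotic fraction $Q(\gamma)$
of superhighways with centrality above $\gamma$. The ER row holds for all
$1/N\ll\gamma\ll1$. The SF rows hold for $N\to\infty$ followed by
$N\gamma\to\infty$.}
\label{table}
\end{table}

\end{document}
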